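# Global estimation of large, time-varying communication-delays through synchronization of chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper concerns two chaotic oscillators that exchange one scalar signal in each direction, with unknown time-varying delays. We prove that, for a generic output function, a finite stretch of the received signal determines the state of the sender, the amplitude, and the whole time distortion caused by the channel, with Hölder dependence on the noise. From this we obtain strategies that synchronize the oscillators and identify the delays from any initial guess. The delays may be long and rapidly varying, and without noise the errors tend to zero. For autonomous systems we also settle the case of unequal delays: they can be recovered up to one constant, which no strategy can determine and which vanishes when the two delays have the same time average.

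## I. INTRODUCTION

Coupled chaotic systems can converge onto a common trajectory [1], and this property is widely used to estimate unknown parameters. Sorrentino and DeLellis [2] applied it to the communication-delay between two moving platforms. In their scheme each platform adjusts its estimate by gradient descent on the synchronization error.

The evidence in [2] is numerical. The delay must be short compared with the timescale of the chaos, slowly varying, and equal in the two directions, and the initial guess must be good enough. Autonomous oscillators also need a second signal in each direction. The authors expect variations of the delay to cause bursts of desynchronization, and they leave unequal delays between autonomous systems as an open problem.

In this paper we give a strategy with a proof of global convergence that is free of these restrictions. It rests on a simple observation: a varying delay moves the maxima and minima of a signal in time, but does not change their heights. We show that, after an arbitrarily small change of the output function, these heights identify the trajectory of the sender. The delay can then be read from the timing.

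In Sec. II we formulate the problem and establish what the signals determine. In Sec. III we introduce the adaptive strategy and treat non-autonomous systems. In Sec. IV we give a protocol for autonomous systems. Its convergence is proved in Sec. V, which deals with the initial conditions, and in Sec. VI, which deals with noise and unequal delays. Sections VII and VIII contain a discussion and the conclusions.

## II. FORMULATION

We consider

$$\dot x_i=F(x_i)+U_i(t),\qquad r_i(t)=A_i(t)\,h\big(x_j(t-\tau_i(t))\big)+\zeta_i(t),\tag{1}$$

with $i=\{1,2\}$, $j=3-i$. Here $F:\mathbb R^n\to\mathbb R^n$ and $h:\mathbb R^n\to\mathbb R$ are smooth, and $U_i$ is the coupling. Platform $i$ receives only $r_i$. The delay $\tau_i$, the amplitude $A_i\in[A_-,A_+]\subset(0,\infty)$ and the noise $\zeta_i$ are unknown continuous functions. Setting $\varphi_i(t)=t-\tau_i(t)$, we assume

$$0<\tau_i(t)\le\bar\tau,\qquad \mu^{-1}\le\frac{\varphi_i(t)-\varphi_i(s)}{t-s}\le\mu\quad(s<t).\tag{2}$$

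The bounds $\bar\tau$ and $\mu\ge1$ are known but arbitrarily large. The second condition says that signals arrive in the order in which they were sent, with a bounded Doppler factor.

Let $K$ be a compact forward-invariant set of the uncoupled system that contains no equilibrium, such as an attractor or a trapping region. We take $x_1(0)\in K$. All other initial data are arbitrary.

We write $\Phi^u$ for the flow of $F$, cut off smoothly far from $K$ so that it is defined for all $u$, and we set $X(u)=\Phi^u x_1(0)$. Since $F\neq0$ on $K$, there are $c>0$ and $\ell\in(0,\bar\tau]$ such that

$$|\Phi^u x-x|\ge cu\qquad(x\in K,\ 0\le u\le2\ell).\tag{3}$$

We seek couplings, and estimates $\tau_i'$ and $A_i'$ (a prime always marks an estimate), such that:

i) the oscillators synchronize with zero lag on the orbit $X$;

ii) each platform identifies the delay and the amplitude of its incoming signal.

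The closest rigorous results come from observer theory. Cacace et al. [3] estimate a state and a measurement delay with exponential convergence, globally in the state but locally in the delay. Ghanes et al. [4] allow unknown time-varying delays and obtain a bounded state error. Sliding-mode methods identify the delay parameter of a model [5] or a constant output delay [6]. Deng et al. [7] recover a time-varying delay in finite time by sending a dedicated external signal. We know of no earlier result that gives global and exact recovery of both the state and a rapidly varying delay from one scalar output.

Our reconstruction theorem belongs to the family of embedding theorems [8–10], and it uses the polynomial perturbations of [10]. Those theorems assume a known time axis. Their extensions use measured intervals between events [11,12] or state-dependent sampling times [13]. The use of successive maxima as coordinates goes back to Lorenz [14]; see also [15]. In our setting the time axis is an unknown function that must itself be recovered, and extrema may be created and destroyed as the state moves through $K$.

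### A. Limits on the uniqueness of the solution

We first determine what cannot be done, even with $A_i=1$ and no noise. Any strategy is described by the triples $(r_i,x_i,\tau_i')$ that platform $i$ can produce from its possible internal states. A *run* is a pair of such triples that satisfies the channel equation in (1) for large $t$. If there is no common clock, a time translate of a triple of platform 2 is again one of its triples.

Take a run and replace $t$ by $t+\Delta$ in the triple of platform 2. Substitution in (1) shows that the result is a run for the delays

$$\tau_1(t)+\Delta,\qquad\tau_2(t+\Delta)-\Delta,\tag{4}$$

provided these remain in $(0,\bar\tau]$. The estimate $\tau_1'$ has not changed. Hence **no strategy can determine the constant $\Delta$**, and exchanging further signals does not help. This is the classical obstruction to clock synchronization [16,17].

A second obstruction extends the discussion in Sec. IIA of [2]. Suppose that, for two different constant symmetric delays $\tau_a$ and $\tau_b$, a strategy has runs with $x_1=x_2=X$ and correct estimates. Combine platform 1 of the first run with platform 2 of the second, translated by $\Delta=(\tau_b-\tau_a)/2$. This is a run for the symmetric delay $(\tau_a+\tau_b)/2$, and both estimates stay wrong forever. A globally convergent strategy that transmits only $h(x_i)$ therefore cannot have such a pair of runs. For this reason the protocol of Sec. IV changes the speed along $X$, by an amount that is arbitrarily small or tends to zero.

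### B. Reconstruction from a time-distorted signal

Fix a window length $L$ and let $\nu=2\mu$. Let $Q$ be the set of triples $q=(x,\psi,A)$, where $x\in K$, $A\in[A_-,A_+]$, and $\psi:[0,L]\to\mathbb R$ has $\psi(0)=0$ and difference quotients in $[\nu^{-1},\nu]$. By the Arzelà–Ascoli theorem, $Q$ is compact for the distance

$$|q-\tilde q|=|x-\tilde x|+\|\psi-\tilde\psi\|_\infty+|A-\tilde A|.$$

The triple $q$ produces the signal $S_q(s)=A\,h(\Phi^{\psi(s)}x)$. We call $h$ *decodable* with window $L$ if there is a constant $C$ such that

$$|q-\tilde q|\le C\,\|S_q-S_{\tilde q}\|_\infty^{\gamma}\quad\text{for all }q,\tilde q\in Q,\qquad\gamma=\frac1{n+1}.\tag{5}$$

**Theorem 1.** *Let $H$ be any smooth output function.*

*(a) Suppose that the monodromy matrix of every periodic orbit in $K$ has $n$ distinct eigenvalues. Then, for Lebesgue-almost every polynomial $p$ of degree at most $8n+7$, the output $h=H+p$ is decodable for all sufficiently large $L$.*

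*(b) Without any assumption on periodic orbits, for all $L,\epsilon>0$ there is a smooth $h$, with $|h-H|\le\epsilon$ on $K$, that is decodable with window $L$.*

The hypothesis in (a) is of the kind usual in embedding theory. The proof has five steps. Throughout, $N=2n+2$, $y_x(u)=h(\Phi^ux)$, and $h_m$ is the $m$th derivative of $h$ along $F$. A point is *critical* if $h_1$ vanishes there. A *turning time* is an interior strict local extremum.

**Step 1: generic properties.** We use the following standard fact. Consider $l$ smooth equations on a manifold of dimension less than $l$. Suppose that, at each point, they depend affinely and surjectively on $p$. Then for almost every $p$ they have no solution. Indeed, the pairs (solution, $p$) form a manifold of smaller dimension than the space of polynomials, so its projection has measure zero.

Polynomials of degree $4N-1=8n+7$ can take arbitrary values and gradients at $2N$ distinct points $a_k$: use affine multiples of $\prod_{l\ne k}|x-a_l|^2$. At a single point $a$, polynomials in $F(a)\cdot(x-a)$ give arbitrary values of $h_1,\dots,h_{n+1}$. Thus the following properties hold in $K$ for almost every $p$.

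- **(P1)** The functions $h_1,\dots,h_{n+1}$ have no common zero. (There are $n$ unknowns and $n+1$ equations.)
- **(P2)** There is no $\rho>0$ for which $h(a_k)=\rho h(\tilde a_k)$, $k=1,\dots,N$, where the $2N$ points are distinct and critical, the $a_k$ lie on one orbit, and the $\tilde a_k$ lie on one orbit, possibly the same. (Two initial points, $2N$ times and $\rho$ give $2n+2N+1$ unknowns, against $3N$ equations.)
- **(P3)** There are no $x$, $\alpha\in\mathbb R$ and $v$ not parallel to $F(x)$ for which $Dh(a_k)D\Phi^{u_k}(x)v+\alpha h(a_k)=0$ at $N$ distinct critical points $a_k=\Phi^{u_k}x$. (There are $2n+1+N$ unknowns and $2N$ equations. Surjectivity holds because $F(a_k)$ and $D\Phi^{u_k}v$ are independent.)

In case (a), the multiplier 1 of each periodic orbit is simple. The orbit is therefore isolated among those of nearby period, and there are at most countably many periodic orbits in $K$. Treating them in turn gives two more properties.

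- **(P4)** Distinct periodic critical points have different values of $h$ (2 unknowns, 3 equations). No four distinct periodic critical points satisfy $h(a_k)=\rho h(\tilde a_k)$, $k=1,2$, with a common $\rho>0$ (5 unknowns, 6 equations).
- **(P5)** At a periodic critical point $a$, $Dh(a)$ annihilates no eigenvector of the monodromy matrix with eigenvalue different from 1. (Transport the eigenvector along the orbit, scaled to have nonzero real part. This real part is independent of $F$, and there are 1 unknown and 2 equations.)

By (P1), each $y_x$ is strictly monotone between its turning times, and these do not accumulate. We will use the following fact twice.

**Lemma 1.** *Let $y$ be continuous and strictly monotone on each piece of a locally finite partition into intervals. Let $\beta,\tilde\beta$ be continuous and strictly increasing on an interval, with $y\circ\beta=y\circ\tilde\beta$. If $\beta$ and $\tilde\beta$ agree at one point, they agree everywhere.*

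*Proof.* The set where they agree is closed. It is also open, because $y$ is injective on small one-sided neighborhoods of every point. ∎

**Step 2: the window contains enough extrema.** We arrange that every $x\in K$ satisfies one of the following conditions.

- **(I)** The turning times of $y_x$ in $(0,L/\nu)$ give at least $5N$ distinct points $\Phi^ux$.
- **(II)** We are in case (a), and $x$ is periodic with a period $T$ such that $(n+2)T\le L/\nu$.

In case (a), there is a $T_*$ such that every open interval of length $T_*$ in $(0,\infty)$ contains a turning time of every $y_x$. Otherwise compactness gives an $x\in K$ with $y_x$ monotone on $[0,\infty)$. Then $h$ is constant on the $\omega$-limit set of $x$, contrary to (P1). So $(0,5NT_*)$ contains $5N$ turning times. If two of them give the same point, $x$ is periodic with $T<5NT_*$. It suffices to take $L\ge5N(n+2)\nu T_*$.

In case (b), choose $\ell_1\le\min(\ell,L/\nu)$ so that $H$ varies by less than $\epsilon/4$ on every orbit segment in $K$ of duration $\ell_1$. Choose a polynomial $p_0$ that satisfies (P1). By compactness, its oscillation on these segments has a positive lower bound. For large $\Omega$, the function $\sin(\Omega p_0)$ therefore takes the values $\pm1$ alternately at $5N+2$ times on each segment. Put

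$$h=H+\tfrac{\epsilon}{2}\sin(\Omega p_0)+p,$$

where $|p|<\epsilon/4$ on $K$ and (P1)–(P3) hold. Such a $p$ exists by Step 1. Then $y_x-H(x)$ alternates in sign at those times, so $y_x$ has at least $5N$ turning times in $(0,\ell_1)$. By (3) they give distinct points, and (I) holds.

**Step 3: the signal determines $q$.** Suppose that $S_q=S_{\tilde q}=S$, and set $\rho=\tilde A/A$. At a turning time $s$ of $S$, the points $a(s)=\Phi^{\psi(s)}x$ and $\tilde a(s)=\Phi^{\tilde\psi(s)}\tilde x$ are critical, and $h(a)=\rho h(\tilde a)$.

It is enough to show that $\rho=1$ and that $a(s_0)=\tilde a(s_0)$ for some $s_0$. Lemma 1 then gives $\psi-\psi(s_0)=\tilde\psi-\tilde\psi(s_0)$. Evaluating at $s=0$ gives $\psi=\tilde\psi$, and hence $x=\tilde x$.

Suppose first that $S$ takes more than $3N$ different values at its turning times. Choose $3N$ turning times with distinct nonzero values. If $a=\tilde a$ at one of them, then $\rho=1$ and we are done. Otherwise, note that the points $a$ are distinct, and so are the points $\tilde a$. Each pair $\{a,\tilde a\}$ thus meets at most two other pairs. We can select $N$ disjoint pairs, which contradicts (P2).

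Suppose next that there are at most $3N$ such values. If $x$ satisfied (I), we could pair off points of equal value among its $5N$ points, leaving at most $3N$ unpaired. This would give $N$ disjoint pairs, contrary to (P2) with ratio 1. So $x$ satisfies (II), and so does $\tilde x$.

Now take interior times at which $S$ attains its maximum and its minimum. If the two periodic orbits differ, the four corresponding points contradict (P4). If they coincide, the oscillation of $S$ equals both $A$ and $\tilde A$ times the oscillation of $h$ on that orbit. Hence $\rho=1$, and (P4) gives $a=\tilde a$ at the maximum.

**Step 4: the heights control the orbit and the amplitude.** If (5) fails, there are $q_k\ne\tilde q_k$ with

$$\delta_k:=\|S_{q_k}-S_{\tilde q_k}\|_\infty=o\big(|q_k-\tilde q_k|^{n+1}\big).\tag{6}$$

We pass to subsequences freely. By compactness and Step 3, both sequences tend to the same $(x,\psi,A)$. The implicit function theorem gives $c_k\to0$ such that $x_k^*=\Phi^{-c_k}\tilde x_k$ satisfies $x_k^*-x_k\perp F(x)$. Put

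$$\psi_k^*=\tilde\psi_k+c_k,\quad f_k=A_ky_{x_k},\quad f_k^*=\tilde A_ky_{x_k^*},\quad E_k=|x_k^*-x_k|+|\tilde A_k-A_k|.$$

Then $|f_k\circ\psi_k-f_k^*\circ\psi_k^*|\le\delta_k$.

We claim that $E_k=O(\delta_k)$. If not, we may assume that $\delta_k/E_k\to0$ and $(x_k^*-x_k,\tilde A_k-A_k)/E_k\to(v,A\alpha)\neq0$, with $v\perp F(x)$. Then, locally uniformly,

$$(f_k^*-f_k)/E_k\to AW,\qquad W(u)=Dh(\Phi^ux)D\Phi^u(x)v+\alpha\,y_x(u).$$

Let $u_0\in(0,\psi(L))$ be a turning time of $y_x$, say a maximum. Choose a compact interval $J\subset(0,\psi(L))$ around $u_0$ on which it is the only maximizer. Maximizers $u_k,u_k^*$ of $f_k,f_k^*$ on $J$ tend to $u_0$.

If $\psi_k(s)=u_k$, then $\psi_k^*(s)\in J$ for large $k$, so $\max_Jf_k^*\ge\max_Jf_k-\delta_k$. By symmetry, the two maxima differ by at most $\delta_k$. On the other hand,

$$(f_k^*-f_k)(u_k)\le\max_Jf_k^*-\max_Jf_k\le(f_k^*-f_k)(u_k^*).$$

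Dividing by $E_k$ gives $W(u_0)=0$. Minima are treated in the same way, so $W$ vanishes at every turning time in $(0,\psi(L))$.

If $v=0$, then $\alpha\ne0$ and $y_x$ vanishes at two consecutive turning times, which is impossible. If $v\ne0$ and (I) holds, (P3) is contradicted.

If $v\neq0$ and (II) holds, take a turning time $u_0\in(0,T]$. Let $a=\Phi^{u_0}x$, $v_0=D\Phi^{u_0}(x)v$ and $M=D\Phi^T(a)$. Subtracting consecutive equations $W(u_0+mT)=0$, $m=0,\dots,n$, gives

$$Dh(a)M^m(M-I)v_0=0,\qquad m=0,\dots,n-1.$$

Expand $v_0=\sum_\Lambda v_\Lambda$ in eigenvectors of $M$. The eigenvalues are distinct, so this Vandermonde system yields $(\Lambda-1)Dh(a)v_\Lambda=0$ for each $\Lambda$. By (P5), $v_0$ is parallel to $F(a)$. Then $v$ is parallel to $F(x)$, a contradiction. The claim follows.

**Step 5: the timing.** Since $f_k^*-f_k=O(E_k)=O(\delta_k)$, we have

$$y_{x_k}\circ\psi_k-y_{x_k}\circ\psi_k^*=O(\delta_k).\tag{7}$$

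Let $e_k=\|\psi_k^*-\psi_k\|_\infty\to0$, attained at $s_k$. As $|c_k|\le e_k$, we have $|q_k-\tilde q_k|=O(e_k+\delta_k)$. With (6), this gives $e_k>0$ and $\delta_k=o(e_k^{n+1})$.

Set $a_k=\Phi^{\psi_k(s_k)}x_k$ and $M_k=\max_{1\le m\le n+1}|h_m(a_k)|e_k^m$. By (P1) and compactness, $M_k/e_k^{n+1}$ is bounded away from zero. By Taylor's formula, the functions

$$u\mapsto[y_{a_k}(e_ku)-h(a_k)]/M_k$$

converge locally uniformly, along a subsequence, to a nonconstant polynomial $Y$. The functions

$$\sigma\mapsto\frac{\psi_k(s_k+e_k\sigma)-\psi_k(s_k)}{e_k},\qquad\sigma\mapsto\frac{\psi_k^*(s_k+e_k\sigma)-\psi_k(s_k)}{e_k}$$

converge along a subsequence on at least one of the half-lines $\sigma\ge0$, $\sigma\le0$. Their limits $\beta,\tilde\beta$ have difference quotients in $[\nu^{-1},\nu]$, and $|\beta(0)-\tilde\beta(0)|=1$.

Dividing (7) by $M_k$ gives $Y\circ\beta=Y\circ\tilde\beta$. Far along the half-line, $\beta$ and $\tilde\beta$ lie in one interval on which $Y$ is strictly monotone, so they agree there. By Lemma 1 they agree at $0$. This contradiction proves Theorem 1. ∎

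## III. ADAPTIVE STRATEGY

From now on $h$ is decodable with window $L$. We measure the disturbances by

$$\delta=\max_i\sup_t\Big(|\zeta_i(t)|+\sup_{|s-t|\le L}|A_i(s)-A_i(t)|\Big),$$

and we assume $\delta\le1$. The variation of the delays does not enter $\delta$.

Below, $C$ and $\lambda$ are positive constants that do not depend on $\delta$, on the initial data, or on the particular delays. The constant $C_0$ may depend on the run. All three may change from line to line.

In place of the instantaneous potential of [2], platform $i$ uses

$$\Psi_i(t;q)=\max_{0\le s\le L}\,[r_i(t-L+s)-S_q(s)]^2,\tag{8}$$

and selects a global minimizer $(\hat x,\hat\psi,A_i')\in Q$, measurably in $t$. This combines moving-horizon estimation [18] with time warping [19]. The platform then computes

$$z_i=\Phi^{\hat\psi(L)}\hat x,\qquad w_i=\frac{\hat\psi(L)}L,\qquad m_i=\hat\psi(L)-\frac1L\int_0^L\hat\psi(s)\,ds.$$

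Suppose that, on $[t-L,t]$, the signal $r_i(s)$ is within $\delta_1$ of $A_i(t)h(X(\chi(s)))$, where $\chi\ge0$ has difference quotients in $[\nu^{-1},\nu]$. The latter signal corresponds to the triple

$$q=\big(X(\chi(t-L)),\ \chi(t-L+\cdot)-\chi(t-L),\ A_i(t)\big).$$

The signal of the minimizer is within $2\delta_1$ of $S_q$. Writing $\bar\chi(t)=L^{-1}\int_{t-L}^t\chi$, we obtain from (5)

$$|z_i-X(\chi)|+|A_i'-A_i|+|w_i-\dot{\bar\chi}|+|m_i-(\chi-\bar\chi)|\le C\delta_1^\gamma.\tag{9}$$

We first consider oscillators forced with period $P$ by synchronized clocks, as in Sec. III of [2]. We include the forcing phase $\Theta=e^{2\pi\mathrm it/P}$ among the coordinates of $x$. The system then has the form (1), it has no equilibria on $|\Theta|=1$, and $h$ may depend on $\Theta$.

Let $B$ be any Hurwitz matrix. We set $U_1=0$ and

$$\tau_i'(t)\in\mathop{\rm argmin}_{0\le s\le\bar\tau}\big|e^{2\pi\mathrm i(t-s)/P}-\Theta(z_i)\big|,\qquad\xi=\Phi^{\tau_2'}z_2,\qquad\dot x_2=F(\xi)+B(x_2-\xi).\tag{10}$$

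Here $\xi$ predicts the present state of the sender, in the manner of [20]. The coupling $U_2$ vanishes when $x_2=\xi$. Since the delays are positive, the equations are solved step by step in time.

We monitor the error

$$\mathcal E_\Delta(t)=|x_2(t)-x_1(t+\Delta)|+|\tau_1'-\tau_1+\Delta|+|\tau_2'-\tau_2-\Delta|+\sum_i|A_i'-A_i|.$$

Goals i) and ii) correspond to $\mathcal E_0\to0$.

**Theorem 2.** *Let $\bar\tau<P$. For all delays satisfying (2), equal or not, and all initial data, strategy (10) gives*

$$\mathcal E_0(t)\le C\delta^{\gamma^2}+C_0e^{-\lambda t}.$$

*If $\delta=0$, then $\tau_2'(t)=\tau_2(t)$ for all $t\ge L+\bar\tau$.*

*Proof.* The map $s\mapsto e^{-2\pi\mathrm is/P}$ is bi-Lipschitz on $[0,\bar\tau]$. Since $\tau_i$ is a candidate in (10), we have $|\tau_i'-\tau_i|\le C|z_i-X(\varphi_i)|$.

For $t\ge L+\bar\tau$, Eq. (9) applies at platform 2 with $\chi=\varphi_2$ and $\delta_1=C\delta$. Thus $\tau_2'-\tau_2$, $A_2'-A_2$ and $\xi-x_1$ are $O(\delta^\gamma)$. It follows that

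$$\tfrac{d}{dt}(x_2-x_1)=B(x_2-x_1)+O(\delta^\gamma),$$

so $|x_2-x_1|\le C\delta^\gamma+C_0e^{-\lambda t}$. Now (9) applies at platform 1 with $\chi=\varphi_1$ and $\delta_1=C\delta^\gamma+C_0e^{-\lambda t}$, which bounds the remaining terms. ∎

For strategies that see the clock only through the forcing, $\bar\tau>P$ is impossible, by (4) with $\Delta=P$. The protocol of the next section puts no restriction on $\bar\tau$.

## IV. AN AGREEMENT PROTOCOL FOR AUTONOMOUS SYSTEMS

We now assume that there is no common clock. Each platform estimates the amount $d_i$ by which its own oscillator is ahead of the incoming signal along the orbit, and reduces its speed $v_i$ accordingly. This is the principle of mutual clock synchronization [21]. Here the clock readings are extracted from the chaotic signal, and nothing else is transmitted.

We write $\mathrm{sat}_a$ for projection onto $[-a,a]$. The gains are of one of two types:

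- *constant gains*, $\kappa_1=\kappa_2=\kappa\in(0,1/(20\bar\tau)]$;
- *decreasing gains*, $\kappa_i(t)=1/(t+c_i)$, where $t+c_i$ is the reading of the local clock and the offsets $c_i\ge20\bar\tau$ are arbitrary.

Platform 2 has one auxiliary variable $\eta$ and runs

$$\begin{aligned}d_2&=\mathrm{sat}_{6\bar\tau}(\eta-m_2),& v_2&=1-\kappa_2d_2,&\dot\eta&=v_2-w_2,\\ \xi&=\Phi^{d_2}z_2,&\dot x_2&=v_2\,[F(\xi)+B(x_2-\xi)].\end{aligned}\tag{11}$$

Platform 1 runs

$$d_1=\theta_1-\hat\chi,\qquad v_1=1-\kappa_1\mathrm{sat}_{2\bar\tau}(d_1),\qquad\dot\theta_1=v_1,\qquad\dot x_1=v_1F(x_1),\tag{12}$$

with $\theta_1(0)=0$, so that $x_1=X(\theta_1)$. The variable $\hat\chi$, defined below, locates $z_1$ on the orbit $X$.

A chaotic orbit can be nearly periodic for long times, and then this location is ambiguous. To detect such episodes, platform 1 computes from its own orbit

$$G(\theta)=\min\{|X(u)-X(\tilde u)|:\ u,\tilde u\in[\theta-6\bar\tau,\theta+6\bar\tau],\ |u-\tilde u|\ge\ell\}.$$

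The only property of chaos that we need is that *the $\omega$-limit set of $X$ contains a nonperiodic point*. The orbit of such a point does not intersect itself, so $\limsup_{\theta\to\infty}G(\theta)>0$.

Fix $g>0$ with $2g<\limsup G$. Fix update times $t_k=kt_*$, where $\nu t_*\le\ell/2$ and $3t_*\max_K|F|\le g$. For $t\in(t_k,t_{k+1}]$, let $\hat\chi(t)$ minimize $|X(u)-z_1(t)|$ over $u\in I_k$, where

$$I_k=\begin{cases}[\theta_1(t_k)-6\bar\tau,\ \theta_1(t_k)+6\bar\tau],&G(\theta_1(t_k))\ge g,\\ [\hat\chi(t_k)-\ell,\ \hat\chi(t_k)+\ell],&\text{otherwise.}\end{cases}\tag{13}$$

Thus the platform searches widely when the orbit is unambiguous, and follows its previous estimate otherwise.

Finally, the delay estimates are defined by

$$\int_{t-\tau_i'}^tv_i(s)\,ds=d_i(t)\tag{14}$$

when $d_i\ge0$, and by $\tau_i'=d_i$ otherwise. We take $v_i=1$ for $t<0$. Note that $v_1\in[0.9,1.1]$ and $v_2\in[0.7,1.3]$ at all times.

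**Theorem 3.** *Let $\bar\tau$ and $\mu$ be arbitrary. The following statements hold for all initial data.*

*(a) With constant gains there is a $\delta_0>0$ such that, if $\tau_1=\tau_2$ and $\delta\le\delta_0$, then*

$$\mathcal E_0(t)\le C\delta^{\gamma^2}+C_0e^{-\lambda t}.$$

*(b) With decreasing gains, if $\delta=0$ and $t^{-1}\int_0^t(\tau_1-\tau_2)\,ds\to2\Delta$, then $\mathcal E_\Delta(t)\to0$ and $U_1,U_2\to0$.*

*(c) With constant gains, if $\delta\le\delta_0$ and $|\int_0^t(\tau_1-\tau_2-2\Delta)\,ds|\le J_0$ for all $t$, then*

$$\limsup_{t\to\infty}\mathcal E_\Delta(t)\le C_1(1+J_0)\kappa+C\delta^{\gamma^2},$$

*where $C_1$ does not depend on $\kappa$.*

In particular, by (b), unequal delays with the same time average are identified exactly, and the lag tends to zero. When the averages differ, the only remaining error is the constant $\Delta$, which cannot be determined according to (4).

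## V. EFFECTS OF THE INITIAL CONDITIONS

We begin the proof of Theorem 3 by showing that both platforms lock onto the orbit from any initial data. We take $t$ large, and we decrease $\delta_0$ when needed. With decreasing gains, $\delta=0$.

Let $\chi_2=\theta_1\circ\varphi_2$, and define

$$\theta_2=\eta+\bar\chi_2,\qquad e=\theta_2-\theta_1,\qquad b_i=\theta_1-\theta_1\circ\varphi_i\in[0,1.1\bar\tau].$$

Whatever platform 1 estimates, $x_1$ stays on $X$ and $\chi_2$ has difference quotients in $[\nu^{-1},\nu]$. Hence (9) applies at platform 2 and gives

$$\dot\theta_2=v_2+O(\delta^\gamma),\qquad\eta-m_2=\theta_2-\chi_2+O(\delta^\gamma)=e+b_2+O(\delta^\gamma).\tag{15}$$

Therefore

$$\dot e=-\kappa_2\,\mathrm{sat}_{6\bar\tau}\big(e+b_2+O(\delta^\gamma)\big)+\kappa_1\,\mathrm{sat}_{2\bar\tau}(d_1)+O(\delta^\gamma).\tag{16}$$

If $|e|\ge4\bar\tau$, the first term has the sign of $-e$ and modulus at least $2.8\kappa_2\bar\tau$. The second has modulus at most $2.1\kappa_2\bar\tau$, because $\kappa_1/\kappa_2\to1$. So $d|e|/dt\le-\kappa_2\bar\tau/2$ in that region. Since $\int\kappa_2\,dt=\infty$, we have $|e|\le4\bar\tau$ from some time on.

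The saturation in (11) is then inactive. By (9) and (15), $\xi=X(\theta_2)+O(\delta^\gamma)$, so

$$\tfrac d{dt}\big(x_2-X(\theta_2)\big)=v_2B\big(x_2-X(\theta_2)\big)+O(\delta^\gamma).$$

As $v_2\ge0.7$ and $B$ is Hurwitz,

$$|x_2-X(\theta_2)|\le C\delta^\gamma+C_0e^{-\lambda t}.\tag{17}$$

Moreover, $\dot\theta_2\in[1/2,2]$. Thus (9) applies at platform 1 with $\chi_1=\theta_2\circ\varphi_1$, and

$$|z_1-X(\chi_1)|+|A_1'-A_1|\le\varepsilon(t):=C\delta^{\gamma^2}+C_0e^{-\lambda t}.$$

We may assume that $2\varepsilon<g$ and $2\varepsilon/c\le\ell/2$. Note that $\theta_1-\chi_1=b_1-e\circ\varphi_1$ has modulus at most $5.1\bar\tau$, and that $\chi_1$ moves by at most $\ell/2$ between updates. Whenever $\chi_1(t)\in I_k$, the definition of $\hat\chi$ gives $|X(\hat\chi)-X(\chi_1)|\le2\varepsilon$. There are two cases.

- Suppose that $G(\theta_1(t_k))\ge g$. Then $\chi_1(t)\in I_k$ throughout the step. Since $2\varepsilon<g$, we have $|\hat\chi-\chi_1|<\ell$.
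- Suppose that $G(\theta_1(t_k))<g$ and $|\hat\chi(t_k)-\chi_1(t_k)|\le\ell/2$. Then again $\chi_1(t)\in I_k$, and $|\hat\chi-\chi_1|\le2\ell$.

In both cases (3) gives $|\hat\chi-\chi_1|\le2\varepsilon/c\le\ell/2$.

The first case occurs for infinitely many $k$. Indeed, $G>2g$ at arbitrarily large arguments, and $G\circ\theta_1$ changes by at most $2.2\,t_*\max_K|F|\le g$ during a step. By induction, the bound $|\hat\chi-\chi_1|\le2\varepsilon/c$ holds at all later times. We conclude that, eventually,

$$d_1=b_1-e\circ\varphi_1+O(\varepsilon),\qquad d_2=b_2+e+O(\varepsilon).\tag{18}$$

## VI. EFFECTS OF NOISE AND OF UNEQUAL DELAYS

It remains to control the lag $e$. Put $f=e-\Delta$, with $\Delta=0$ in case (a), and write $\kappa=\kappa_2$.

Since $|\Delta|\le\bar\tau/2$, we have $|b_1-\Delta|<2\bar\tau$. Saturation is monotone and 1-Lipschitz, so

$$\mathrm{sat}_{2\bar\tau}(b_1-e\circ\varphi_1)=b_1-\Delta-\sigma(t)\,f\circ\varphi_1$$

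for some $\sigma(t)\in[0,1]$. Equations (16) and (18) become

$$\dot f=-\kappa\,[f+\sigma\,f\circ\varphi_1]+\kappa p,\tag{19}$$

$$p=b_1-b_2-2\Delta+O\big((\varepsilon+|\kappa_1-\kappa_2|)/\kappa\big).\tag{20}$$

The next lemma is an inequality of Halanay type [22].

**Lemma 2.** *For any forcing $p$, a bounded solution of (19) satisfies $\limsup|f|\le2\limsup|p|$. If $\kappa$ is constant and $|p|\le p_0+C_0e^{-\lambda t}$, then $|f|\le2p_0+C_2e^{-\lambda_1t}$ for some $C_2$, with $\lambda_1>0$ depending only on $\lambda$, $\kappa$ and $\bar\tau$.*

*Proof.* Let $f^*(t)$ and $p^*(t)$ be the suprema of $|f|$ and $|p|$ over $[t-2\bar\tau,t]$. Integrating (19) and using $\kappa\bar\tau\le1/20$ gives $|f-f\circ\varphi_1|\le(2f^*+p^*)/20$. Substituting this bound in (19), we find

$$\frac{d|f|}{dt}\le-\kappa\,\big[\,|f|-0.1f^*-1.05p^*\big].\tag{21}$$

Since $\int\kappa\,dt=\infty$, it follows that $\limsup|f|\le0.1\limsup|f|+1.05\limsup|p|$. This proves the first assertion.

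For the second, choose $\lambda_1\le\lambda$ with $\lambda_1/\kappa+0.1e^{2\lambda_1\bar\tau}\le1/2$. For large $C_2$, the function $2p_0+C_2e^{-\lambda_1t}$ exceeds $|f|$ on an initial interval of length $2\bar\tau$ and satisfies the strict reverse of (21). Hence $|f|$ never reaches it. ∎

*Proof of Theorem 3(a).* Here $b_1=b_2$, so $p=O(\varepsilon)$. By Lemma 2, $e=O(\varepsilon)$, after adjusting $C_0$ and $\lambda$. By (17), $x_2-x_1=O(\varepsilon)$. The definition of $b_1$ and Eq. (15) give

$$\int_{t-\tau_1}^tv_1\,ds=b_1,\qquad\int_{t-\tau_2}^tv_2\,ds=b_2+e-e\circ\varphi_2+O(\delta^\gamma).$$

Comparing with (14) and (18), and using $v_i\ge0.7$, we obtain $\tau_i'-\tau_i=O(\varepsilon)$. The amplitude errors are $O(\varepsilon)$ by (9). ∎

*Proof of Theorem 3(b) and (c).* Since $v_i=1+O(\kappa)$, we have

$$b_i=\tau_i+O(\kappa),\qquad\tau_i'=d_i+O(\kappa),\qquad\theta_1(t+\Delta)=\theta_1(t)+\Delta+O(\kappa).$$

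With (17) and (18), this gives

$$\mathcal E_\Delta=O(f^*+\kappa+\varepsilon).\tag{22}$$

We remove the oscillating part of the forcing by setting

$$R(t)=\kappa(t)\int_0^t(\tau_1-\tau_2-2\Delta)\,ds.$$

Then $\dot R=\kappa(\tau_1-\tau_2-2\Delta)+(\dot\kappa/\kappa)R$, where $\dot\kappa/\kappa$ equals $0$ or $-\kappa$. Also, $|\kappa_1-\kappa_2|=O(\kappa^2)$. Hence $f-R$ solves (19) with a forcing bounded by

$$3\sup_{[t-\bar\tau,t]}|R|+O(\kappa+\varepsilon/\kappa).$$

In case (b), $R\to0$, $\kappa\to0$, and $\varepsilon$ decays exponentially. Lemma 2 gives $f\to0$, and (22) gives $\mathcal E_\Delta\to0$. The couplings tend to zero because $v_i\to1$ and $x_2-\xi\to0$.

In case (c), $|R|\le\kappa J_0$, and the constants in the $O(\kappa)$ terms do not depend on $\kappa$. Lemma 2 and (22) give the stated bound. ∎

## VII. DISCUSSION

The bounds in Theorems 2 and 3 hold along the whole trajectory, including its passages near unstable periodic orbits. Thus neither variation of the delays nor small channel noise can cause the large bursts anticipated in [2].

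The Hölder form of (5) is unavoidable. Suppose that $h_1,\dots,h_{m-1}$ vanish at a point inside the window. A tent-shaped change of $\psi$ near that point, with height and width of order $a$, changes the signal by $O(a^m)$. So the exponent cannot exceed $1/m$, and any turning point limits it to $1/2$. We do not claim that the closed-loop exponent $\gamma^2$ is optimal.

Equilibria must be excluded in Theorem 1, because a constant signal carries no timing. If an attractor contains one, as for the Lorenz system, we can append a harmonic oscillator to the state and apply Theorem 1(b) to the product. Some perturbation of $H$ is also necessary in general, since $H$ may be invariant under a symmetry of $F$.

Apart from the speed factors, the coupling in (10) and (11) can act on a single variable for both examples of [2]. For the forced Van der Pol oscillator, read $\Theta$ from the clock, apply (10) to the other two coordinates, and take $B$ in companion form. For the Rössler system

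$$\dot x=-y-z,\qquad\dot y=x+0.2y,\qquad\dot z=0.2+z(x-7),$$

use $y-\ln z$ and its first two derivatives as coordinates on $z>0$. The first derivative is $0.2y-0.2/z+7$, and the second is affine in $x$ with positive coefficient $0.2+0.2/z$. These coordinates map $z>0$ diffeomorphically onto $\mathbb R^3$ and put the system in companion form, as in standard feedback linearization. A companion matrix $B$ then forces only the equation for $x$.

The guarantees have a cost. Minimizing (8) is much more expensive than a gradient step, although for $\delta>0$ a finite $\delta$-net of the signals $S_q$ suffices and changes only the constant in (9). The constants come from compactness and are not explicit. They also deteriorate as $\bar\tau$ grows, since platform 2 predicts a chaotic orbit across the delay. Finally, we have assumed identical oscillators, and the common orbit is the one selected by platform 1.

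## VIII. CONCLUSIONS

We have shown that a generic scalar output of a flow without equilibria determines both the state and an unknown distortion of time. This allows two chaotic systems to synchronize and to identify long, rapidly varying communication-delays from any initial guess, using one signal in each direction. With no noise and constant unknown amplitudes, the errors tend to zero. Convergence is exponential for forced systems with delays shorter than the forcing period, and for autonomous systems with equal delays of any size.

For autonomous systems with unequal delays whose difference has a time average, the protocol recovers both delays up to the one constant that no strategy can determine. Efficient minimization of (8) and the effect of parameter mismatch remain to be studied.
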